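\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{ThmIntro}{Theorem}
\newtheorem{PropIntro}[ThmIntro]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Box spaces far from expanders]{Box spaces far from expanders and Banach spaces of nontrivial type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a box space that has no coarse embedding into any Banach space of nontrivial type and contains no weakly embedded expander. Lipschitz maps from expanders to this box space collapse at the best possible rate, up to an arbitrarily slowly growing factor in the exponent. For uniformly curved targets, a box space of the free group attains the best rate. The class of targets cannot be enlarged to all Banach spaces without expanders: there is a reflexive Banach space into which a metric space of bounded geometry embeds coarsely exactly when it contains no weakly embedded expander.
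\end{abstract}
\maketitle

\section{Introduction}

Expanders are the classical reason for a metric space to have no coarse embedding into a Hilbert space. Arzhantseva and Tessera \cite[Theorem 1]{AT} showed that they are not the only one. They found a box space which contains no weakly embedded expander and embeds coarsely into no $L^p$-space, $1\leqslant p<\infty$, and into no uniformly curved Banach space. Their theorem suggests the following question:\smallskip

\emph{How many Banach spaces can such an example exclude, and how far from containing an expander can it be?}\smallskip

For Hilbert targets, further examples were found among box spaces of free groups by Delabie and Khukhro \cite{DK}, and among finitely generated groups in \cite{AT2}. In these results the absence of expanders is qualitative. By Hume \cite{H}, it amounts to a sublinear separation profile. Lafforgue's box spaces \cite{Laf} exclude every Banach space of nontrivial type, but they are expanders themselves.

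We first fix the terminology.\smallskip

\noindent{\bf Coarse and weak embeddings.}
Maps $\phi_n\colon X_n\to Y$ form a \emph{coarse embedding} if $\rho(d(x,x'))\leqslant d(\phi_n(x),\phi_n(x'))\leqslant\gamma(d(x,x'))$ for nondecreasing unbounded functions $\rho,\gamma$ independent of $n$. For finite $X_n$, they form a \emph{weak embedding} if they are uniformly Lipschitz and, for each $R$, the largest proportion of $X_n$ sent into a ball of radius $R$ tends to $0$. A metric space has \emph{bounded geometry} if for each $R$ its balls of radius $R$ have bounded cardinality.\smallskip

\noindent{\bf Box space.}
A \emph{box space} of a finitely generated group is the sequence of Cayley graphs of its quotients by nested finite index normal subgroups with trivial intersection. When convenient we regard it as one metric space, with the graphs placed further and further apart.\smallskip

\noindent{\bf Expander.}
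The Cheeger constant $h(X)$ of a finite connected graph with at least two vertices is the minimum of $|\partial A|/|A|$ over $0<|A|\leqslant|X|/2$, where $\partial A$ is the edge boundary. An \emph{expander} is a sequence of such graphs of bounded degree, with $|X_n|\to\infty$ and $\inf h(X_n)>0$. For a map $f$ from $X$ to a metric space, put
$$\Av(f)=\frac1{|X|^2}\sum_{x,x'\in X}d(f(x),f(x')),\qquad T(f)=\frac{2}{h(X)|X|}\sum_{x\sim x'}d(f(x),f(x')),$$
where each edge is counted once. If $f$ is $K$-Lipschitz and $X$ has degree at most $D$, then $T(f)\leqslant KD/h(X)$. In particular, $T$ stays bounded along uniformly Lipschitz maps on an expander.\smallskip

\noindent{\bf Nontrivial type.}
A Banach space has \emph{nontrivial type} if it has Rademacher type $p$ for some $p>1$. This class contains all uniformly convex spaces and all uniformly curved spaces \cite{P2}, as well as some nonreflexive spaces.\medskip

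Here is the main result.

\begin{ThmIntro}\label{main}
Let $\omega\colon[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a box space $(Y_k)$ of a finitely generated residually finite group with the following properties.
\begin{itemize}
\item[(i)] It does not coarsely embed into any Banach space of nontrivial type.
\item[(ii)] Every map $f$ from a finite connected graph $X$ to some $Y_k$ has a fibre of cardinality at least
$$\tfrac12\exp\big(-C\,T(f)\,\omega(T(f))\big)\,|X|,$$
where $C$ is an absolute constant. In particular, $(Y_k)$ contains no weakly embedded expander.
\end{itemize}
\end{ThmIntro}

Since $L^1$ coarsely embeds into $L^2$, this contains \cite[Theorem 1]{AT}. Applied to inclusions, (ii) shows that every connected subgraph with $m$ vertices has Cheeger constant $O(\omega(\log m)/\log m)$.

Up to the factor $\omega$, the exponent in (ii) is optimal. Indeed, a sequence of bounded degree graphs with no coarse embedding into a Hilbert space has exponential growth \cite{Tu}. Distributing a large cubic expander evenly over a largest ball of radius $r$ then gives a map with $T(f)=O(r)$, all of whose fibres have density at most $2e^{-cr}$. Nor can the bound on Cheeger constants be lowered to $(\log m)^{-1-\eps}$. Repeated cutting, as in \cite{LT}, would then make the family of all subgraphs hyperfinite, and this implies Property A \cite{El}.

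I do not know whether $\omega$ can be removed from Theorem \ref{main}. It can be removed for the targets considered in \cite{AT}.

\begin{ThmIntro}\label{free}
The free group $F_2$ has a box space $(Y_n)$ which coarsely embeds into no $L^p$-space, $1\leqslant p<\infty$, and into no uniformly curved Banach space, and which satisfies
\begin{equation}\label{eq:optimal}
\Av(f)\leqslant C\,T(f)
\end{equation}
for some constant $C$ and all maps $f$ from finite connected graphs to the $Y_n$.
\end{ThmIntro}

By \eqref{eq:optimal}, half of $X$ is sent into a ball of radius $2CT(f)$, so (ii) holds with $\omega=1$. The inequality is sharp up to the value of $C$ for each individual graph $X$, because the indicator function of a Cheeger set has $\Av\geqslant T/2$.

It remains to ask how much further (i) can go. Nontrivial type cannot be replaced by finite cotype, since Cheng and Liu \cite{CL} have constructed a space of finite cotype which coarsely contains every separable metric space. That space contains expanders, so one may still hope for an example which excludes every Banach space that expanders exclude. The next theorem disproves this, even if the example is allowed to depend on the target.

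\begin{ThmIntro}\label{universal}
There is a separable reflexive Banach space $E_\infty$, containing no weakly embedded expander, such that a metric space of bounded geometry coarsely embeds into $E_\infty$ if and only if it contains no weakly embedded expander.
\end{ThmIntro}

Thus expanders \emph{are} the only obstruction to coarse embeddings of bounded geometry spaces into $E_\infty$. By Theorem \ref{main}, this Banach space embeds coarsely into no space of nontrivial type.

Let us describe the construction behind Theorem \ref{main}. We start from a finite group $H$, take a large power of it, and amalgamate this power with a finite quotient $B$ of $\SL_3(\F_2[x])$. The generators of each copy of $H$ become very long words, so expanders in $H$ are stretched. In a representation on a space of nontrivial type the stretching has no effect, because all elements of $B$ have bounded displacement, while passing to the power makes the displacement of one copy of $H$ smaller. We then choose a suitable finite quotient of the amalgam and repeat. The alternation of an improving step with a reduction of the degree is borrowed from the zigzag construction \cite{RVW} and its use for super-expanders \cite{MN2}. The three propositions below make this precise.

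\subsection{An amalgam that contracts displacements}
The group $\Lambda=\SL_3(\F_2[x])$ is generated by the twelve elementary matrices $e_{ij}(1)$, $e_{ij}(x)$, which are involutions. Let $\Lambda_m=\SL_3(\F_2[x]/(x^m))$ and $U=(\Z/2\Z)^4$. Together with a basis of $U$ we obtain sixteen involutions generating $\Lambda*U$. We index them once and for all as $(s_u)_{u\in U}$. A quotient of $\Lambda*U$ is \emph{admissible} if the projection onto $G_*=\Lambda_2\times U$ factors through it. Admissible groups carry the word metric of the $s_u$, which still have order two. An admissible group \emph{covers} another if it maps onto it respecting these generators.

Let $H$ be a finite admissible group and $n\geqslant1$. Put
$$N=16n,\qquad \ell=800N^2,\qquad B=\Lambda_{\ell+N},\qquad P=(H^n)^U\rtimes U,$$
where $U$ permutes the sixteen blocks $H^n$ by translation. Thus $P$ contains $N$ \emph{coordinate copies} of $H$. Let $A\leqslant(H^n)^U$ be the product over $u\in U$ of the subgroups $\langle s_u\rangle^n$ of the block indexed by $u$. Then $A\cong(\Z/2\Z)^N$. We identify its basis, in a fixed order, with the elements $e_{12}(x^{\ell+j})$, $0\leqslant j<N$, of $B$, and set
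$$\Phi_n(H)=B*_AP.$$
This group is virtually free. It is generated by $B$ and $U$, because the $U$-conjugates of $A$ generate $(H^n)^U$. The maps $B\to\Lambda_2$ and $P\to U$ kill $A$. Hence $\Phi_n(H)$ is admissible, and its projection to $G_*$ kills the coordinate copies. If $H$ covers $H'$, then $\Phi_n(H)$ covers $\Phi_n(H')$, compatibly with the coordinate copies.

The \emph{displacement} of a vector $\xi$ under an admissible group is $\max_u\|s_u\xi-\xi\|$.

\begin{PropIntro}\label{contract}
Let $E$ have nontrivial type. There are $C,\alpha>0$, depending only on $E$, with the following property. Suppose that $\Phi_n(H)$ acts by linear isometries on $\ell^2(I,E)$, with $I$ finite, and that $\xi$ has displacement $\delta$. Then there are a coordinate copy of $H$ and a vector $\xi'$ with $\|\xi'-\xi\|\leqslant C\delta$ whose displacement under this copy is at most $Cn^{-\alpha}\delta$.
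\end{PropIntro}

\subsection{Concentration in amalgams and in finite quotients}
Random points will always take finitely many values. The \emph{spread} of a random point $y$ of a connected graph $Y$ is
$$\sigma(y)=\sup_\varphi\EE\|\varphi(y)-\varphi(y')\|_1,$$
where $y'$ is an independent copy of $y$ and $\varphi$ ranges over the $1$-Lipschitz maps $Y\to\ell^1$. Given $\psi\colon(0,\infty)\to[0,\infty)$, call $Y$ \emph{$\psi$-concentrated} if for every random point $y$ and every $t>0$ there is a nonempty set $W\subseteq Y$ with
$$\log|W|\leqslant\psi(t)\qquad\text{and}\qquad\PP(y\notin W)\leqslant\sigma(y)/t.$$

\begin{PropIntro}\label{amalgam}
If $H$ is $\psi$-concentrated, then $\Phi_n(H)$ is $\psi'$-concentrated for
$$\psi'(t)=N\psi(18Nt/\ell)+(\log|B|+9)\,t.$$
\end{PropIntro}

\begin{PropIntro}\label{quotient}
Let $\Gamma$ be a virtually free group, with a finite generating set for which it is $\psi$-concentrated. Let $Q_0$ be a finite quotient of $\Gamma$, and let $\omega$ be as in Theorem \ref{main}. Then $\Gamma\to Q_0$ factors through a finite quotient $Q$ which is $\psi'$-concentrated for
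$$\psi'(t)=\max\{\psi(22t),\,t\omega(t)\}.$$
Moreover, $\Gamma\to Q$ can be chosen injective on any given finite set.
\end{PropIntro}

\subsection{Organization}
In \S\ref{sec:prelim} we collect facts on spread and on homology covers. Propositions \ref{contract}, \ref{amalgam} and \ref{quotient} are proved in \S\S\ref{sec:contract}--\ref{sec:quotient}. Theorems \ref{main} and \ref{free} are proved in \S\ref{sec:main}. The proof of Theorem \ref{universal}, in \S\ref{sec:universal}, does not use the constructions. We end with some open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[A]_r$ for the closed $r$-neighbourhood of $A$, and $|g|$ for word length. Cayley graphs have edges $g\sim gs$, so left translations are isometries.

\subsection{Cheeger's inequality and spread}
For every map $f$ from a finite connected graph to an $L^1$-space,
\begin{equation}\label{eq:cheeger}
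\Av(f)\leqslant T(f).
\end{equation}
For indicator functions this follows from the definition of $h(X)$. Integrating over level sets gives it for real functions, and integrating once more gives it for $L^1$. It also holds for Euclidean targets, which embed isometrically into $L^1$. Consequently, if $f\colon X\to Y$ is any map to a graph and $x$ is uniform in $X$, then
\begin{equation}\label{eq:spreadT}
\sigma(f(x))\leqslant T(f).
\end{equation}

Testing the spread on $(d(\cdot,o)-r)_+$ gives, for all $o\in Y$ and $r\geqslant0$,
\begin{equation}\label{eq:tail}
2\,\PP(d(y,o)\leqslant r)\;\EE(d(y,o)-r)_+\leqslant\sigma(y).
\end{equation}
Testing it on $w\mapsto\delta_w/2$ gives $\sigma(y)\geqslant\PP(y\neq y')\geqslant1-\max_w\PP(y=w)$. So for $t\leqslant1$ a single point can serve as $W$ in the definition of concentration. The same is trivially true for $t\leqslant\sigma(y)$. \emph{When proving concentration we may therefore assume $t>\max\{1,\sigma(y)\}$.}

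\subsection{Homology covers}
Embeddings of homology covers go back to \cite{AGS}, and to \cite{Kh} for odd moduli. The following is the version modulo $3$ of an estimate of Ostrovskii \cite{O1}.

\begin{lem}\label{homology}
Let $\Sigma$ be a finite connected graph of girth $g$ and diameter $D$. Let $\widetilde\Sigma$ be the cover defined by $\pi_1(\Sigma)\to H_1(\Sigma,\F_3)$. Then $\widetilde\Sigma$ embeds into $\ell^1$ with distortion at most $3+4D/g$.
\end{lem}

\begin{proof}
A vertex $v$ of $\widetilde\Sigma$ is a class of paths in $\Sigma$ from the base point, having the same endpoint $\bar v$ and the same $1$-chain $c(v)$ modulo $3$. The map $c$ is $1$-Lipschitz for the Hamming metric, which embeds isometrically into $\ell^1$.

Suppose that $c(v)-c(u)$ has support $\Sigma'$ with $m$ edges. Its boundary is $\bar v-\bar u$, and the boundary of its restriction to any component of $\Sigma'$ has coefficient sum zero. So there is a simple path $\gamma$ from $\bar u$ to $\bar v$, possibly constant, using only edges of $\Sigma'$. Then $c(v)-c(u)-\gamma$ is a cycle of $\Sigma'$ modulo $3$. By Tutte's lifting lemma (see the proof of \cite[Theorem 6.3.3]{Di}), it is the reduction of an integral cycle of $\Sigma'$ with coefficients in $[-2,2]$. The latter is a sum of oriented circuits of total length at most $2m$, hence of at most $2m/g$ circuits.

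Starting at $\bar u$, go to each circuit, around it, and back the same way. Then follow $\gamma$. This path has length at most $3m+4Dm/g$ and lifts to a path from $u$ to $v$.
\end{proof}

We realize $F_2$ as the finite index subgroup of $\SL_2(\Z)$ freely generated by
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$.
For $n\geqslant2$ it maps onto $\SL_2(\Z/5^n\Z)$. Let $\Delta_n$ be the kernel and $\Delta_n^\pm$ the preimage of $\{\pm1\}$. By Selberg's theorem the Cayley graphs $F_2/\Delta_n$ form an expander \cite[\S4.4]{Lub}, so $F_2/\Delta_n^\pm$ has diameter $O(n)$. Its girth exceeds $n$, since a word of length at most $n$ has entries of size at most $3^n<5^n-1$, and $-1\notin F_2$.

Let $L_n$ be generated by the cubes and the commutators of $\Delta_n^\pm$, and put $Z_n=F_2/L_n$. The $L_n$ are nested normal subgroups with trivial intersection. By Lemma \ref{homology}, \emph{the graphs $Z_n$ embed into $\ell^1$ with distortion bounded by a constant $D_0$.}

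\section{Proof of Proposition \ref{contract}}\label{sec:contract}

The spaces $\ell^2(I,E)$ all embed isometrically into $\ell^2(E)$, which has nontrivial type. We use two known results. Their constants depend only on $E$.

The first is strong Banach Property T for the lattice $\Lambda$ in $\SL_3(\F_2(\!(x^{-1})\!))$. It is due to Lafforgue \cite{Laf} for the ambient group and to de la Salle \cite[Theorem 1.4]{dlS} for nonuniform lattices. It provides a finitely supported probability measure $m$ on $\Lambda$ such that every isometric representation $\pi$ on a space $\ell^2(I,E)$ satisfies $\|\pi(m)-\Pi\|\leqslant1/2$, where $\Pi$ is a projection onto the invariant vectors. Applying this to $\xi-\Pi\xi$ gives $\|\xi-\Pi\xi\|\leqslant2\|\xi-\pi(m)\xi\|$. Therefore
\begin{equation}\label{eq:B}
\|b\xi-\xi\|\leqslant C_0\delta\qquad\text{for all }b\in B.
\end{equation}

The second is that a space of nontrivial type has finite cotype \cite{MP} and bounded Rademacher projections \cite{P1}. So there are $q,C_1<\infty$ such that, for all $n$ and all $\Theta\colon\{\pm1\}^n\to\ell^2(I,E)$,
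\begin{equation}\label{eq:K}
\Big(\sum_{j=1}^n\big\|\EE_\eps\,\eps_j\Theta(\eps)\big\|^q\Big)^{1/q}\leqslant C_1\max_\eps\|\Theta(\eps)\|.
\end{equation}

We now average over all coordinates but one, as Mendel and Naor do in their proof of sharp metric cotype for these spaces \cite{MN1}. Work in the block $H^n$ indexed by $0$, and let $S=\{e\}\cup\{s_u:u\in U\}\subseteq H$. An element of $S^n$ is a product over $u\in U$ of elements of $\langle s_u\rangle^n\subseteq uAu^{-1}$. Each $u$ has length at most $4$. By \eqref{eq:B}, every element of $S^n$ moves $\xi$ by at most $C_2\delta$, where $C_2=16(C_0+8)$. The same holds for every convex combination of elements of $S^n$.

Write $s^{(j)}$ for $s$ placed in the $j$th coordinate, and put
$$M_j=\frac1{17}\sum_{s\in S}s^{(j)},\qquad\xi_j=\prod_{i\neq j}M_i\,\xi.$$
Then $\|\xi_j-\xi\|\leqslant C_2\delta$. Fix $u\in U$ and let
$$\Theta(\eps)=\prod_{j=1}^n\Big(M_j+\eps_j\frac{1-s_u^{(j)}}{17}\Big)\xi-\xi.$$
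The $j$th factor is a convex combination of the $s^{(j)}$, so $\|\Theta(\eps)\|\leqslant C_2\delta$. Different coordinates commute, so $\EE_\eps\,\eps_j\Theta(\eps)=(1-s_u^{(j)})\xi_j/17$. Summing the $q$th power of \eqref{eq:K} over $u$ yields
$$\sum_{j=1}^n\sum_{u\in U}\|s_u^{(j)}\xi_j-\xi_j\|^q\leqslant16\,(17C_1C_2\delta)^q.$$
Choose $j$ with the smallest inner sum. The proposition holds with $\xi'=\xi_j$ and $\alpha=1/q$.\qed

\section{Proof of Proposition \ref{amalgam}}\label{sec:amalgam}

Write $\Gamma=\Phi_n(H)$.

\begin{lem}\label{long}
Every nontrivial element of $A$ has length at least $\ell$ in $\Gamma$.
\end{lem}

\begin{proof}
Take a shortest word among those representing nontrivial elements of $A$. Cut it into maximal blocks of generators of $B$ and of generators of $U$. If there were several blocks, minimality would prevent each of them from representing an element of $A$. By the normal form theorem for amalgams, their product would then lie outside $A$. So there is one block. As $U\cap A=\{e\}$, it consists of generators of $B$. A product of fewer than $\ell$ of these has entries of degree less than $\ell$, so it is not a nontrivial element of $A$.
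\end{proof}

The Bass--Serre tree $\mathcal T$ has the left cosets of $B$ and $P$ as vertices and those of $A$ as edges. An element $g$ lies in a vertex coset $\Omega$ exactly when the edge $gA$ is incident to $\Omega$. If $g\sim g'$ in the Cayley graph, then $gA$ and $g'A$ have a common vertex. It follows that $g\mapsto gB$ sends each connected component of $\Gamma\setminus\Omega$ into a single component of $\mathcal T\setminus\{\Omega\}$. It also follows that the neighbours in $\Omega$ of a component of $\Gamma\setminus\Omega$ lie in a single coset of $A$, namely the edge of $\mathcal T$ leading towards it.

Let $y$ be a random point of $\Gamma$ with spread $\sigma$, and let $t>1$. Take for $\Omega$ a median of the random vertex $yB$ of $\mathcal T$. Then each component of $\Gamma\setminus\Omega$ contains $y$ with probability at most $1/2$. Attach a different basis vector of $\ell^1$ to each component. Send $g\notin\Omega$ to $d(g,\Omega)$ times the vector of its component, and send $\Omega$ to $0$. This map is $1$-Lipschitz. Unless $y$ and $y'$ lie in the same component, their images are at distance $d(y,\Omega)+d(y',\Omega)$. Hence
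\begin{equation}\label{eq:near}
\EE\,d(y,\Omega)\leqslant\sigma.
\end{equation}
If $\Omega$ is a coset of $B$, take $W=[\Omega]_t$. It has at most $17^t|B|$ points, and Markov's inequality concludes.

Otherwise we may translate and assume $\Omega=P$. Let $p(g)$ be a point of $P$ nearest to $g$. Let $c\colon P\to H$ be one of the $N$ coordinates, defined by writing elements of $P$ as $hu$ with $h\in(H^n)^U$ and $u\in U$. Then $c$ is constant on left cosets of $U$, and sends each left coset of $A$ to a set of diameter at most $1$. We claim that
\begin{equation}\label{eq:gain}
\sigma\big(c(p(y))\big)\leqslant9\sigma/\ell.
\end{equation}

Let $\varphi\colon H\to\ell^1$ be $1$-Lipschitz. Put $a(g)=\varphi(c(p(g)))$, and let $b(g)$ be the average of $\varphi\circ c$ over $p(g)A$. Then $\|a(g)-b(g)\|\leqslant1$. Define
$$\lambda(g)=\big(1-3d(g,P)/\ell\big)_+,\qquad\widetilde\varphi=\lambda a+(1-\lambda)b.$$
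We check that $\widetilde\varphi$ changes by at most $3/\ell$ along each edge $g\sim g'$.
\begin{itemize}
\item If $g,g'\in P$, the edge is labelled by a generator of $U$, by Lemma \ref{long} and $B\cap P=A$. So $\widetilde\varphi(g)=\widetilde\varphi(g')$.
\item If $p(g)=p(g')$, then only $\lambda$ changes, by at most $3/\ell$.
\item In the remaining case, $p(g)$ and $p(g')$ are distinct neighbours of one component of $\Gamma\setminus P$. They lie in the same coset of $A$, so $b(g)=b(g')$. Lemma \ref{long} gives $d(g,P)+d(g',P)+1\geqslant\ell$. Both distances are therefore at least $(\ell-2)/2\geqslant\ell/3$, and $\lambda(g)=\lambda(g')=0$.
\end{itemize}
Moreover $\|\widetilde\varphi(g)-a(g)\|\leqslant3d(g,P)/\ell$. With \eqref{eq:near} this gives $\EE\|a(y)-a(y')\|\leqslant3\sigma/\ell+6\sigma/\ell$, which proves \eqref{eq:gain}.

By \eqref{eq:gain} and the concentration of $H$, for each coordinate $c$ there is $W_c\subseteq H$ with
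$$\log|W_c|\leqslant\psi(18Nt/\ell),\qquad\PP\big(c(p(y))\notin W_c\big)\leqslant\frac{\sigma}{2Nt}.$$
Let $W$ be the $2t$-neighbourhood of $\{g\in P: c(g)\in W_c\text{ for all }c\}$. By \eqref{eq:near} and a union bound, $\PP(y\notin W)\leqslant\sigma/t$. Finally,
$$\log|W|\leqslant N\psi(18Nt/\ell)+\log16+2t\log17\leqslant N\psi(18Nt/\ell)+9t,$$
as required.\qed

\section{Proof of Proposition \ref{quotient}}\label{sec:quotient}

We first obtain linear concentration with an uncontrolled constant.

\begin{lem}\label{linear}
There are $\kappa>0$ and finite quotients $Q_n$ of $\Gamma$, through which $\Gamma\to Q_0$ factors, such that every $Q_n$ is $\kappa t$-concentrated and the kernels are nested with trivial intersection.
\end{lem}

\begin{proof}
Choose a free normal subgroup $\Gamma_0$ of finite index $M$ in $\Gamma$, contained in the kernel of $\Gamma\to Q_0$, and embed it into $F_2$. Given coset representatives $r_1,\dots,r_M$, write $r_ig=c_i(g)r_{i\cdot g}$ with $c_i(g)\in\Gamma_0$. Then $g\mapsto((c_i(g))_i,g\Gamma_0)$ is the usual embedding of $\Gamma$ into $F_2\wr(\Gamma/\Gamma_0)$. For $n\geqslant2$, let $Q_n$ be its image in $Z_n\wr(\Gamma/\Gamma_0)$. The kernels are as required.

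Since $c_i(gs)=c_i(g)c_{i\cdot g}(s)$, the induced maps $c_i\colon Q_n\to Z_n$ are $\lambda$-Lipschitz for some $\lambda\geqslant1$ independent of $n$. For a random point $y$ of $Q_n$, the embedding of $Z_n$ into $\ell^1$ gives $\EE\,d(c_i(y),c_i(y'))\leqslant D_0\lambda\sigma(y)$. So there are $o_i\in Z_n$ with $\EE\,d(c_i(y),o_i)\leqslant D_0\lambda\sigma(y)$. Let $W$ consist of the $g$ such that $d(c_i(g),o_i)\leqslant MD_0\lambda t$ for all $i$. Then $\PP(y\notin W)\leqslant\sigma(y)/t$ and $|W|\leqslant M\,5^{M^2D_0\lambda t}$. This suffices, as we may assume $t>1$.
\end{proof}

Choose $t_0\geqslant1$ with $\omega(t_0)\geqslant\kappa$, and put $r=8t_0e^{2\kappa t_0}$. Let $Q=Q_n$, with $n$ so large that $\Gamma\to Q$ is injective on the given finite set and restricts to an isometry between the balls of radius $3r$ about the identity. We identify these two balls.

Let $y$ be a random point of $Q$ with spread $\sigma$. For $t\geqslant t_0$, Lemma \ref{linear} provides $W$. So assume $\sigma<t<t_0$. Lemma \ref{linear}, at the parameter $2t_0$, shows that $y$ takes some value with probability at least $\frac12e^{-2\kappa t_0}$. After a translation this value is the identity. By \eqref{eq:tail} with radius $0$ we have $\EE|y|\leqslant r/4$, hence $\PP(|y|\leqslant r/2)\geqslant1/2$. Now \eqref{eq:tail} with radius $r/2$ gives
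\begin{equation}\label{eq:out}
\PP(|y|>r)\leqslant2\sigma/r.
\end{equation}

Define a random point $\tilde y$ of $\Gamma$ by $\tilde y=y$ if $|y|\leqslant r$, and $\tilde y=e$ otherwise. Let $\varphi\colon\Gamma\to\ell^1$ be $1$-Lipschitz with $\varphi(e)=0$. Let $\chi$ be equal to $1$ on $[0,r]$, equal to $0$ on $[2r,\infty)$, and affine in between. Then $\varphi'(g)=\chi(|g|)\varphi(g)$, extended by zero, is a $3$-Lipschitz map on $Q$ of norm at most $2r$. By \eqref{eq:out}, $\EE\|\varphi'(y)-\varphi(\tilde y)\|\leqslant4\sigma$. Thus $\sigma(\tilde y)\leqslant3\sigma+8\sigma=11\sigma$.

Apply the concentration of $\Gamma$ to $\tilde y$ at the parameter $22t$, and let $W$ be the image in $Q$ of the resulting set. Then $\log|W|\leqslant\psi(22t)$, and $\PP(y\notin W)\leqslant\sigma/(2t)+2\sigma/r\leqslant\sigma/t$.\qed

\section{Main result: proof of Theorem \ref{main}, and a second construction}\label{sec:main}

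We define finite admissible groups $H_{i,k}$ for $1\leqslant i\leqslant k$, by induction on $k$ and, for fixed $k$, by descending induction on $i$. Put $H_{k,k}=G_*$. For $i<k$, let $H_{i,k}$ be a finite quotient of $\Phi_i(H_{i+1,k})$, given by Proposition \ref{quotient}, into which the vertex group $P$ injects and which covers $H_{i,k-1}$.

For this to make sense, $\Phi_i(H_{i+1,k})$ must cover $H_{i,k-1}$. If $i=k-1$, this is admissibility. If $i<k-1$, we already know that $H_{i+1,k}$ covers $H_{i+1,k-1}$, and we use
\begin{equation}\label{eq:tower}
\Phi_i(H_{i+1,k})\twoheadrightarrow\Phi_i(H_{i+1,k-1})\twoheadrightarrow H_{i,k-1}.
\end{equation}
The concentration function with which Proposition \ref{quotient} is applied is specified in the proof of (ii).

Set $Y_k=H_{1,k}$. Let $G$ be the quotient of $\Lambda*U$ by the intersection of the kernels of the maps onto the $Y_k$. Since $Y_k$ covers $Y_{k-1}$, the sequence $(Y_k)$ is a box space of $G$.

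\begin{proof}[Proof of Theorem \ref{main}\,(ii)]
We show along the induction that $H_{i,k}$ is $K_{i,k}\,t\omega(t)$-concentrated, starting from $K_{k,k}=\log|G_*|$. Let $N_i,\ell_i,B_i$ be the data of $\Phi_i$. Proposition \ref{amalgam} provides a concentration function for $\Phi_i(H_{i+1,k})$, and we use it in Proposition \ref{quotient}. Since $22\cdot18\,N_i^2/\ell_i\leqslant1/2$, and $\omega\geqslant1$ is nondecreasing, we may take
$$K_{i,k}=\tfrac12K_{i+1,k}+22(\log|B_i|+9).$$
As $\log|B_i|=O(i^2)$, we get
$$K_{1,k}\leqslant K:=\log|G_*|+22\sum_{i\geqslant1}2^{1-i}(\log|B_i|+9)<\infty.$$

Let $f\colon X\to Y_k$ be nonconstant, and put $t=2T(f)$. By \eqref{eq:spreadT}, at least half of $X$ is sent into a set with at most $\exp(Kt\omega(t))$ points. This is (ii) with $\omega(2T(f))$ in place of $\omega(T(f))$. Running the construction with the function $t\mapsto\omega(t/2)$ gives the stated form.
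\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(i)]
Suppose that $\phi_k\colon Y_k\to E$ is a coarse embedding, where $E$ has nontrivial type. After rescaling, the $\phi_k$ are $1$-Lipschitz, with lower control function $\rho$. Fix $k\geqslant2$. Let $Y_k$ act by right translations on $\ell^2(Y_k,E)$, taken with the uniform probability measure. The vector $\xi_1=\phi_k$ has displacement $\delta_1\leqslant1$.

A representation of $H_{i,k}$ is also one of $\Phi_i(H_{i+1,k})$. So we may apply Proposition \ref{contract} successively for $i=1,\dots,k-1$. We obtain a chain of coordinate copies $H_{1,k}\geqslant H_{2,k}\geqslant\dots\geqslant H_{k,k}$, and vectors $\xi_i$ with displacement $\delta_i$ under the $i$th copy, such that
$$\|\xi_{i+1}-\xi_i\|\leqslant C\delta_i,\qquad\delta_{i+1}\leqslant Ci^{-\alpha}\delta_i.$$
Thus $\delta_{i+1}\leqslant C^i/(i!)^\alpha$, which is summable. Let $g_k\in Y_k$ be one of the sixteen generators of the last copy. Then
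$$\rho(|g_k|)\leqslant\|g_k\xi_1-\xi_1\|\leqslant\delta_k+2C\sum_{i<k}\delta_i,$$
and the right side is bounded independently of $k$.

The element $g_k$ is nontrivial, but it is trivial in $Y_{k-1}$. Indeed, by \eqref{eq:tower} the map $Y_k\to Y_{k-1}$ restricts on our copy of $H_{k-1,k}$ to the projection onto a copy of $H_{k-1,k-1}=G_*$, and this projection kills the coordinate copies of $H_{k,k}$. Shortest lifts of the $g_k$ to $G$ are therefore pairwise distinct. Hence $|g_k|\to\infty$, a contradiction.
\end{proof}

\subsection{A box space of the free group: proof of Theorem \ref{free}}
Following Delabie and Khukhro \cite{DK}, we intersect congruence subgroups with subgroups defining homology covers. Our choice makes the two indices coprime and produces a double cover of $Z_n$.

With the notation of \S\ref{sec:prelim}, let $K_n=L_n\cap\Delta_n$ and $Y_n=F_2/K_n$. This is a box space of $F_2$. Since $\Delta_n^\pm/L_n$ has exponent $3$ and $\Delta_n^\pm/\Delta_n$ has order $2$,
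$$\Delta_n^\pm/K_n=(\Delta_n/K_n)\times\langle z\rangle.$$
Here $\Delta_n/K_n$ is abelian of exponent $3$, and $z$ generates the normal subgroup $L_n/K_n$ of order $2$. Thus $z$ is central and $Y_n/\langle z\rangle=Z_n$. The girth estimate gives $|z|>n$. Call a function $v$ on $Y_n$ \emph{odd} if $v(zy)=-v(y)$. Let $\mathcal E(v)$ be the average of $|v(ys)-v(y)|^2$ over $y\in Y_n$ and the generators $s$. Norms are taken for uniform probability measures.

\begin{lem}\label{odd}
There is $\lambda>0$ such that $\mathcal E(v)\geqslant\lambda\|v\|_2^2$ for all $n$ and all odd $v\colon Y_n\to\mathbb C$.
\end{lem}

\begin{proof}
The abelian group $\Delta_n^\pm/K_n$ acts on the left by graph automorphisms. Its eigenspaces are orthogonal for both quadratic forms, so we may assume that $v$ transforms by a character. Put $w=v^3/|v|^2$, with $w=0$ where $v=0$. Then $w$ is invariant under $\Delta_n/K_n$ and odd, so it is a function of mean zero on the expander $F_2/\Delta_n$. We have $|w|=|v|$. We also have $\mathcal E(w)\leqslant9\mathcal E(v)$, because $re^{i\theta}\mapsto re^{3i\theta}$ is $3$-Lipschitz. The spectral gap of $F_2/\Delta_n$ concludes.
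\end{proof}

Recall from \cite{P2} that $E$ is \emph{uniformly curved} if operators that are contractions on $L^1$ and $L^\infty$, and have norm at most $\eps$ on $L^2$, have norm at most $\Delta_E(\eps)$ on $L^2(E)$, where $\Delta_E(\eps)\to0$ as $\eps\to0$. For such $E$ we argue as in \cite[\S\S5--6]{AT}. Let $M$ be the lazy random walk operator on $Y_n$. The operator $M^k(1-z)/2$ is a contraction on $L^1$ and $L^\infty$. By Lemma \ref{odd}, its norm on $L^2$ tends to $0$ as $k\to\infty$, uniformly in $n$. Fix $k$ such that its norm on $L^2(Y_n,E)$ is at most $1/2$. Every odd $v\colon Y_n\to E$ then satisfies
$$\|v\|_2\leqslant2\|v-M^kv\|_2\leqslant2k\,\Lip(v).$$
For a $1$-Lipschitz coarse embedding $(\phi_n)$, the choice $v(y)=\phi_n(y)-\phi_n(zy)$ gives $\rho(n)\leqslant4k$ for all $n$, which is impossible. This covers $L^p$ for $1<p<\infty$, and hence also $L^1$.

To prove \eqref{eq:optimal}, let $f\colon X\to Y_n$, and denote projection to $Z_n$ by a bar. By \eqref{eq:cheeger}, $\Av(\bar f)\leqslant D_0T(f)$. Choose $o\in Y_n$ such that the mean of $d(\bar f(x),\bar o)$ is at most $\Av(\bar f)$, and put $u=d(\cdot,o)$. Each $y$ is at distance $d(\bar y,\bar o)$ from the set $\{o,zo\}$, on which $u$ is isometric. So for all $y,y'\in Y_n$,
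$$d(y,y')\leqslant|u(y)-u(y')|+2d(\bar y,\bar o)+2d(\bar y',\bar o).$$
Averaging, and applying \eqref{eq:cheeger} to $u\circ f$, we obtain $\Av(f)\leqslant(1+4D_0)T(f)$.\qed

\section{Proof of Theorem \ref{universal}}\label{sec:universal}

In this section $Y$ is a metric space of bounded geometry containing no weakly embedded expander. The main step is the following.

\begin{thm}\label{norm}
The space $Y$ coarsely embeds into a normed space in which $\Av(f)\leqslant16\,T(f)$ holds for every map $f$ from a finite connected graph.
\end{thm}

\subsection{Cutting a diffuse measure}
The first lemma is a weighted form of Hume's characterization \cite{H}.

\begin{lem}\label{cut}
For all $R>0$ and $0<\eps<1$ there is $\eta>0$ with the following property. Let $\mu$ be a finitely supported measure on $Y$ of mass at most $1$, with atoms at most $\eta$. Then its support contains sets $D_i$, at mutual distances greater than $R$, such that $\mu(D_i)\leqslant\eps$ for all $i$ and $\mu(Y\setminus\bigcup D_i)\leqslant3\eps$.
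\end{lem}

\begin{proof}
Join distinct points of $Y$ at distance at most $R$. This graph has degree at most some $\Delta\geqslant1$.

We first show that for each $0<\beta<1$ there is $m\geqslant1$ such that, from any finite $A\subseteq Y$, one can delete at most $\beta|A|$ points and leave components of size at most $\max\{m,\beta|A|\}$. Put $\tau=\beta/(1+\log_2(1/\beta))$. Choose $m$ such that all finite connected induced subgraphs with more than $m$ vertices have Cheeger constant less than $\tau$. This is possible, since otherwise their inclusions would give a weakly embedded expander. As long as some component of $A$ is too large, split it along a Cheeger cut and charge $\tau$ to each vertex on the smaller side. Each charge at least halves the component of that vertex, so no vertex is charged more than $1+\log_2(1/\beta)$ times. At most $\beta|A|$ edges are cut, and we delete one endpoint of each.

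Now put $b=\Delta/\eps$ and $J=\lceil1/\eps\rceil$. Delete from the support of $\mu$ every $y$ that has a neighbour of mass at least $b\mu(y)$. This removes mass at most $\Delta/b=\eps$. The levels $\lfloor\log_b(1/\mu(y))\rfloor$ of remaining neighbours differ by at most $1$. Delete the lightest residue class of levels modulo $J$, which again removes mass at most $\eps$. What is left splits into bands of consecutive levels, with no edges between different bands. Within a band the atoms differ by a factor at most $b^J$. Apply the previous paragraph to each band, with $\beta=\eps b^{-J}$. This removes total mass at most $\eps$, and leaves components of mass at most $\max\{m\eta,\eps\}$. Take $\eta=\eps/m$.
\end{proof}

\subsection{A seminorm at each scale}
For $R>0$ and a finitely supported real function $v$ on $Y$, define, in the manner of the James space,
$$p_R(v)=\sup_Z\Big(\sum_{z\in Z}\Big|\sum_{y\in Y}v(y)\big(1-d(y,z)/R\big)_+\Big|^2\Big)^{1/2},$$
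where $Z\subseteq Y$ ranges over the sets whose distinct points are at distance at least $2R$. The bump functions centred at the points of $Z$ have disjoint supports. This gives the first two of the following properties.
\begin{itemize}
\item[(a)] $p_R(v)\leqslant\|v\|_1$ and $p_R(\delta_y)=1$.
\item[(b)] $p_R(\delta_y-\delta_{y'})\leqslant2d(y,y')/R$, and $p_R(\delta_y-\delta_{y'})\geqslant1$ if $d(y,y')\geqslant R$.
\item[(c)] $p_R(\sum v_i)^2=\sum p_R(v_i)^2$ if the supports of the $v_i$ are at mutual distances at least $4R$.
\end{itemize}
For (c), note that a bump meets at most one support, and that the centres of bumps meeting different supports are automatically $2R$ apart.

Let $f$ be a nonconstant map from a finite connected graph $X$ to the finitely supported functions on $Y$. For $y\in Y$, let $\mu(y)$ be the value of $T$ on the real function $x\mapsto f(x)(y)$. Call $f$ \emph{normalized} if it has mean zero and $\mu(Y)=1$. This can be arranged by translating and rescaling. In that case \eqref{eq:cheeger} gives
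\begin{equation}\label{eq:mu}
\EE_x|f(x)(y)|\leqslant\EE_{x,x'}|f(x)(y)-f(x')(y)|\leqslant\mu(y).
\end{equation}
We write $\Av_R$ and $T_R$ for $\Av$ and $T$ computed with $p_R$.

\begin{lem}\label{onescale}
Let $f$ be normalized. Suppose that finitely many sets $K_j,D_i\subseteq Y$ are all at mutual distances at least $4R$, that each $K_j$ has diameter at most $\eps R$, and that $\mu(D_i)\leqslant\eps^2$. Let $w$ be the measure of the complement of their union. Then
$$\Av_R(f)\leqslant3T_R(f)+4w+6\eps.$$
\end{lem}

\begin{proof}
Decompose each function as $v=v^K+v^D+v^0$, by restricting it to $\bigcup K_j$, to $\bigcup D_i$ and to the complement. Consider the two maps into Euclidean spaces
$$\Psi_1(v)=\Big(\sum_{y\in K_j}v(y)\Big)_j,\qquad\Psi_2(v)=\big(p_R(v1_{D_i})\big)_i.$$
Moving the mass of $v1_{K_j}$ to one point of $K_j$ changes $p_R(v1_{K_j})$ by at most $2\eps\|v1_{K_j}\|_1$, by (b). So (a) and (c) give
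\begin{gather*}
\big|\,p_R(v^K)-\|\Psi_1(v)\|\,\big|\leqslant2\eps\|v\|_1,\\
\|\Psi_2(v)\|=p_R(v^D),\qquad\|\Psi_2(v)-\Psi_2(v')\|\leqslant p_R((v-v')^D),\\
\max\{p_R(v^K),p_R(v^D)\}\leqslant p_R(v^K+v^D)\leqslant p_R(v)+\|v^0\|_1.
\end{gather*}
In the $\ell^1$-norm we have $T(f)=1$ and $T(f^0)=w$. Hence \eqref{eq:cheeger} yields $\Av_R(f^0)\leqslant w$ and
$$\Av_R(f^K)\leqslant\Av(\Psi_1f)+2\eps\leqslant T(\Psi_1f)+2\eps\leqslant T_R(f)+w+4\eps.$$
By (a) and \eqref{eq:mu}, the $i$th coordinate of $\EE_x\Psi_2(f(x))$ lies in $[0,\mu(D_i)]$. This vector thus has norm at most $\eps$. Using \eqref{eq:cheeger} once more,
$$\Av_R(f^D)\leqslant2\,\EE_x\|\Psi_2(f(x))\|\leqslant2\Av(\Psi_2f)+2\eps\leqslant2T_R(f)+2w+2\eps.$$
Add the three estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
Let $\eps_s=2^{-s}$ for $s\geqslant1$, and $m_1=1$. Given $m_s$, choose a finite set $\mathcal R_s\subseteq[2^s,\infty)$ with at least $m_s^2/\eps_s$ elements, such that the intervals $(\eps_sR,4R)$, $R\in\mathcal R_s$, are disjoint. Let $R_s=\max\mathcal R_s$. Let $\eta_s$ be given by Lemma \ref{cut} for the parameters $4R_s$ and $\eps_s^2$. Put
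$$m_{s+1}=m_s\sup_y|[\{y\}]_{4R_s}|+1/\eta_s.$$
On the finitely supported functions of sum zero, define
$$\|v\|=\|v\|_1+\sum_{s\geqslant1}\frac1{|\mathcal R_s|}\sum_{R\in\mathcal R_s}p_R(v).$$
By (b),
$$|\{s:R_s\leqslant d(y,y')\}|\leqslant\|\delta_y-\delta_{y'}\|\leqslant2+2d(y,y').$$
So the norm is finite, and $y\mapsto\delta_y-\delta_o$ is a coarse embedding for any base point $o$.

Let $f$ be a normalized map into this space. Define increasing finite sets by
$$A_1=\emptyset,\qquad A_{s+1}=[A_s]_{4R_s}\cup\{y:\mu(y)>\eta_s\}.$$
Then $|A_s|\leqslant m_s$. Fix $s$, and apply Lemma \ref{cut} to the restriction of $\mu$ to $Y\setminus A_{s+1}$. We get sets $D_i$ of measure at most $\eps_s^2$, at distance greater than $4R_s$ from each other and from $A_s$. The complement of $A_s\cup\bigcup D_i$ has measure
$$w_s\leqslant\mu(A_{s+1}\setminus A_s)+3\eps_s^2.$$
In particular $\sum_sw_s\leqslant2$.

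Call $R\in\mathcal R_s$ bad if the distance between some two points of $A_s$ lies in $(\eps_sR,4R)$. At most $m_s^2$ radii are bad, which is a proportion at most $\eps_s$. For these we use the bound $\Av_R(f)\leqslant1$, given by (a) and \eqref{eq:mu}. For any other $R$, the relation $d\leqslant\eps_sR$ is an equivalence relation on $A_s$, and Lemma \ref{onescale} applies with its classes as the $K_j$.

Let $T_s$ be the mean of $T_R(f)$ over $\mathcal R_s$. In the new norm, $T(f)=1+\sum_sT_s$ and
$$\Av(f)\leqslant1+\sum_s(3T_s+4w_s+7\eps_s)\leqslant16+3\sum_sT_s\leqslant16\,T(f).\qedhere$$
\end{proof}

\subsection{The universal space}
Consider the finite dimensional normed spaces in which $\Av\leqslant16\,T$ always holds. The Banach--Mazur compacta are separable, so there is a sequence $(E_j)$ of such spaces such that every other one is $2$-isomorphic to some $E_j$. Let $E_\infty$ be the $\ell^2$-sum of the $E_j$. It is separable and reflexive.

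By Theorem \ref{norm}, the finite subsets of $Y$ embed into $E_\infty$ with common control functions. Ostrovskii \cite{O2} proved that a locally finite metric space coarsely embeds into a Banach space as soon as its finite subsets do so with common control functions. Hence $Y$ coarsely embeds into $E_\infty$.

Next let $X$ be a graph in an expander. Below, $C$ depends only on the bounds for the degree and the Cheeger constant. For a vector valued $f$ on $X$, put $\mathcal E(f)=|X|^{-1}\sum_{x\sim x'}\|f(x)-f(x')\|^2$. Let $f\colon X\to E_j$ have mean zero. By the Cauchy--Schwarz inequality,
$$\EE\|f\|\leqslant\Av(f)\leqslant16\,T(f)\leqslant C\,\mathcal E(f)^{1/2}.$$
By the spectral gap of $X$, the real function $\|f\|$ has variance at most $C\mathcal E(f)$. Thus $\EE\|f\|^2\leqslant(C^2+C)\mathcal E(f)$. Summing over $j$ gives the same inequality for maps of mean zero into $E_\infty$. So uniformly Lipschitz maps from an expander to $E_\infty$ send half of the vertices into a ball of bounded radius, and $E_\infty$ contains no weakly embedded expander.

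Finally, a weak embedding of connected graphs followed by a coarse embedding is a weak embedding. Hence no space with a weakly embedded expander coarsely embeds into $E_\infty$.\qed

\section{Open problems}

\begin{itemize}
\item Does Theorem \ref{main} hold with $\omega=1$? The function $\omega$ is needed only in Proposition \ref{quotient}, where it absorbs the constant $\kappa$.\smallskip
\item Can a sequence of bounded degree graphs fail to embed coarsely into a Hilbert space if its subgraphs with $m$ vertices have Cheeger constant $o(1/\log m)$?\smallskip
\item Which Banach spaces coarsely contain every bounded geometry space without weakly embedded expanders? By Theorem \ref{main} they have trivial type, and by Theorem \ref{universal} they need not contain expanders.
\end{itemize}

\end{document}
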